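# THETA FUNCTIONS, GAUSS MAPS AND THE INFINITESIMAL TORELLI THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth ample divisor $X$ on a complex abelian variety is the zero set of a theta function. We prove that the infinitesimal Torelli theorem holds for every such $X$ of dimension at least two: the periods of holomorphic top forms detect all its first order deformations. This was known for sufficiently ample divisors (Green), and under an explicit lower bound on the degree when the abelian variety is simple (Bloß). We make no assumption on the degree, on base points, or on the abelian variety. An undetected deformation would force the Gauss map of $X$ to factor through a variety of minimal degree, and we show that such a factorization never exists. The theorem also holds for complete intersections of ample divisors with proportional classes.

## 0. Introduction and summary

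**0.1. Theta functions and their divisors.** Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, and $L$ an ample line bundle on it. Sections of $L$ are the entire functions on $V$ satisfying
$$
u(z+\lambda)=\chi(\lambda)\exp\Big(\pi H(z,\lambda)+\frac{\pi}{2}H(\lambda,\lambda)\Big)\,u(z),\qquad \lambda\in\Lambda, \tag{0.1}
$$
where $H$ is a positive Hermitian form, linear in the first argument, and $\chi$ is a semicharacter.

Let $s$ be such a function whose divisor $X\subset A$ is smooth, and put $n=\dim X=g-1$. The canonical bundle of $X$ is $K=L|_X$. For $v\in V$, the derivative $\partial_vs$ satisfies (0.1) at the points where $s=0$, and so defines a section of $K$. These sections give the normal sequence
$$
0\to T_X\to V\otimes\mathcal O_X\to K\to 0 \tag{0.2}
$$
and the *Gauss map*
$$
\gamma:X\to\mathbf P^n=\mathbf P(V^*),\qquad x\mapsto[ds(x)].
$$
Here $\mathbf P(V^*)$ is the space of lines in $V^*$. Since $\gamma^*\mathcal O(1)=K$ is ample, $\gamma$ is finite and surjective. We identify $V$ with the subspace $\{\partial_vs\}$ of $H^0(X,K)$.

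**0.2. The infinitesimal Torelli problem.** For a smooth projective variety $X$ of dimension $n$, consider the map defined by cup product and contraction,
$$
\mu:\ H^1(X,T_X)\to \operatorname{Hom}\big(H^0(X,\Omega^n_X),\,H^1(X,\Omega_X^{n-1})\big). \tag{0.3}
$$
By [Gri], it is a component of the differential of the period map. If $\mu$ is injective, the period map of the Kuranishi family of $X$ is an embedding near the base point. The infinitesimal Torelli problem asks when this injectivity holds.

For curves of genus at least three, Noether's theorem shows that it fails exactly in the hyperelliptic case. In higher dimension it can fail even when the canonical map is an injective morphism: see [Ca], §6. Complete intersections in projective space were treated in [Pe], [Us], [Fl].

Green [Gre2] proved injectivity for sufficiently ample hypersurfaces in any fixed smooth variety. For abelian varieties, Bloß [Bl] made this effective: it suffices that $A$ be simple and
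$$
h^0(A,L)>\Big(\frac{g}{g-1}\Big)^g g!\,.
$$
This approach depends on the surjectivity of multiplication maps for theta functions, such as
$$
H^0(A,L)\otimes H^0(A,L^{g-1})\to H^0(A,L^g).
$$
That map cannot be surjective if $L$ has a base point, which is always the case when $h^0(A,L)\le g$.

**0.3. Results.** We remove both hypotheses.

**0.3.1. Theorem.** *Let $X$ be a smooth subvariety of dimension $n\ge2$ of a complex abelian variety. Assume that $X$ is either*

*(a) an ample divisor, or*

*(b) a complete intersection of two or more ample divisors with proportional numerical classes.*

*Then the map (0.3) is injective.*

Part (b) follows quickly from Koizumi's theorem on products of theta functions. The main work is part (a), which rests on a property of the Gauss map.

Recall that an irreducible variety $Y\subset\mathbf P^N$ of dimension $n$, not contained in a hyperplane, has degree at least $N-n+1$. It has *minimal degree* if equality holds.

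**0.3.2. Theorem.** *Let $X$ be a smooth ample divisor on an abelian variety of dimension $g\ge3$. Then its Gauss map admits no factorization*
$$
X\xrightarrow{\ \varphi\ }Y\xrightarrow{\ \pi\ }\mathbf P^n \tag{0.4}
$$
*in which $Y\subset\mathbf P^N$ is an $n$-dimensional variety of minimal degree $e\ge2$, and $\pi$ is a linear projection with center disjoint from $Y$.*

The restriction on dimension is necessary in both theorems. A connected étale double cover of a curve of genus two is an ample divisor on an abelian surface. It is hyperelliptic of genus three, so $\mu$ is not injective, and its Gauss map factors through a conic.

We do not treat complete intersections of divisors with non-proportional classes.

**0.4. Plan of the proof.** In §1 we prove part (b), and translate part (a) into a question about products of sections of $K$. The arguments there are standard ones in the subject: cf. [LWP], [Fl], [Gre2].

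In §2 we show that an element of the kernel of $\mu$ produces a factorization (0.4). Varieties of minimal degree are familiar as the exceptions in generalizations of Noether's theorem, cf. [Gre1]. We then exclude scrolls and Veronese cones, using the Lefschetz theorem and Bott's vanishing theorem for foliations.

The remaining case, treated in §3, is that of a quadric. It means that the length of the normal vector of $X$, for some constant complex metric, is a section $t$ of $K$. We prove that $X$ is then umbilical along the divisor $t=0$. A variant of the classical proof that umbilical hypersurfaces are spheres leads to a contradiction with compactness.

## §1. Cup products and multiplication of theta functions

Throughout, we use the isomorphism $\Omega_X^{n-1}\cong T_X\otimes K$, where $K$ is the canonical bundle. Then $\mu(\xi)(u)$ is the product $u\xi\in H^1(X,T_X\otimes K)$.

**1.1. Complete intersections.** We need the following theorem of Koizumi ([Ko]; see also [BL], §7.3). If $M_1,M_2$ are line bundles on $A$, numerically equivalent to $L_0^{a}$ and $L_0^{b}$, with $L_0$ ample, $a\ge2$ and $b\ge3$, then
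$$
H^0(A,M_1)\otimes H^0(A,M_2)\to H^0(A,M_1\otimes M_2)
$$
is surjective.

**Proof of Theorem 0.3.1 (b).** Let $X$ be cut out by sections of $L_1,\dots,L_k$, where $k\ge2$. All $L_i$ are numerically positive powers of one ample bundle $L_0$. The normal bundle of $X$ is $\mathcal N=\bigoplus L_i|_X$, and $K$ is the restriction of $\mathcal K=\bigotimes L_i$.

The conormal sequence gives an exact complex
$$
0\to S^{n-1}\mathcal N^*\to S^{n-2}\mathcal N^*\otimes V^*\to\dots\to\Lambda^{n-1}V^*\otimes\mathcal O_X\to\Omega_X^{n-1}\to0 .
$$
Tensor it with $K^{-1}$. The last term becomes $T_X$. The other terms become sums of duals of ample line bundles, and have no cohomology in degrees less than $n$. Hence the iterated connecting homomorphism
$$
\iota:\ H^1(X,T_X)\to H^n(X,S^{n-1}\mathcal N^*\otimes K^{-1})
$$
is injective.

If $\mu(\xi)=0$, then $u\,\iota(\xi)=0$ for all $u\in H^0(X,K)$. By Serre duality, it therefore suffices to prove the surjectivity of
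$$
H^0(X,K)\otimes H^0(X,K\otimes S^{n-1}\mathcal N)\to H^0(X,K^2\otimes S^{n-1}\mathcal N). \tag{1.1}
$$
The bundle $S^{n-1}\mathcal N$ is a sum of restrictions of bundles $M$, each a product of $n-1\ge1$ of the $L_i$. Koizumi's theorem applies to $\mathcal K$ and $\mathcal K\otimes M$.

Moreover, every section of $\mathcal K^2\otimes M$ on $X$ extends to $A$. Indeed, after twisting by this bundle, all terms of the Koszul resolution of $\mathcal O_X$ are sums of ample line bundles on $A$, and have no higher cohomology. Thus (1.1) is surjective. ∎

**1.2. Divisors.** From now on, $X$ is a smooth ample divisor as in 0.1, and $n\ge2$.

By the Lefschetz theorem, $X$ is connected, the restriction $H^i(A,\mathbf Z)\to H^i(X,\mathbf Z)$ is bijective for $i<n$, and it is injective with torsion free cokernel for $i=n$. In particular,
$$
H^1(A,\mathcal O_A)=H^1(X,\mathcal O_X),\qquad \operatorname{Pic}^0A=\operatorname{Pic}^0X .
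$$

**1.2.1. Lemma.** *If $\mu$ is not injective, there is a section $t\in H^0(X,K)$, $t\notin V$, such that*
$$
t\cdot H^0(X,K)\subset V\cdot H^0(X,K)\quad\text{in } H^0(X,K^2). \tag{1.2}
$$

**Proof.** Let $\xi\ne0$ lie in the kernel of $\mu$. Each $\alpha\in V^*$ is a 1-form on $A$, and contraction gives a class $\xi(\alpha)\in H^1(X,\mathcal O_X)=H^1(A,\mathcal O_A)$.

For linearly independent $\alpha_1,\dots,\alpha_n$, the class $\mu(\xi)(\alpha_1\wedge\dots\wedge\alpha_n)$ is, up to sign, the restriction to $X$ of
$$
\sum_i(-1)^{i-1}\xi(\alpha_i)\otimes\alpha_1\wedge\dots\widehat{\alpha_i}\dots\wedge\alpha_n\ \in\ H^1(A,\Omega_A^{n-1}).
$$
Restriction is injective in total degree $n$, so all $\xi(\alpha_i)$ vanish. Therefore $\xi$ maps to zero in $V\otimes H^1(X,\mathcal O_X)$.

By (0.2), we have $\xi=\delta(t)$ with $t\in H^0(X,K)$, where $\delta$ is the connecting homomorphism. Since $\xi\ne0$, we have $t\notin V$.

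Now tensor (0.2) with $K$. For $u\in H^0(X,K)$, the new connecting homomorphism sends $tu$ to $u\xi=0$. Its kernel is $V\cdot H^0(X,K)$. ∎

**1.2.2. Lemma.** *No nonzero element of $V\subset H^0(X,K)$ is the restriction of a section of $L$.*

**Proof.** Suppose that $\partial_vs=u$ on $X$, with $u\in H^0(A,L)$. Then $h=(\partial_vs-u)/s$ is entire, and (0.1) gives
$$
h(z+\lambda)=h(z)+\pi H(v,\lambda).
$$
The derivatives of $h$ are periodic, so $h$ is affine. Thus $H(v,\cdot)$ is both linear and antilinear, which forces $v=0$. ∎

## §2. Varieties of minimal degree

**2.1. Factorization of the Gauss map.** The point of this subsection is that (1.2) turns the sections of $K$ into generators of a vector space over a field larger than $\mathbf C(\mathbf P^n)$.

**2.1.1. Proposition.** *If a section $t\notin V$ satisfies (1.2), then $\gamma$ admits a factorization (0.4) with $e\ge2$.*

**Proof.** Use $\gamma$ to regard $k=\mathbf C(\mathbf P^n)$ as a subfield of $\mathbf C(X)$. Fix a nonzero $v_0\in V$, and put $f=t/v_0$.

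We have $f\notin k$. Otherwise $t$ would be the pullback of a rational section of $\mathcal O(1)$. That section would have no poles, because $\gamma$ is finite and surjective, and so $t$ would lie in $V$. Hence
$$
e:=[k(f):k]\ge2.
$$

Let $W\subset\mathbf C(X)$ be the $k$-span of the functions $u/v_0$, for $u\in H^0(X,K)$. It contains $1$, and (1.2) shows that $fW\subset W$. Therefore
$$
k(f)=k[f]\subset W. \tag{2.1}
$$

Let $Y'$ be the normalization of $\mathbf P^n$ in $k(f)$, and let $\mathcal H$ be the pullback of $\mathcal O(1)$ to $Y'$. The Gauss map factors through a finite morphism $X\to Y'$. Since $Y'$ is normal, the trace of this morphism sends $H^0(X,K)$ to $H^0(Y',\mathcal H)$.

The trace $\mathbf C(X)\to k(f)$ is $k$-linear, and by (2.1) it maps $W$ onto $k(f)$. It follows that the functions $u'/v_0$, with $u'\in H^0(Y',\mathcal H)$, span the $e$-dimensional $k$-space $k(f)$. Those with $u'\in V$ span only $k$. Consequently
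$$
h^0(Y',\mathcal H)\ge\dim V+(e-1)=n+e .
$$

The bundle $\mathcal H$ is ample and globally generated, and $\mathcal H^n=e$. Let $Y\subset\mathbf P^N$ be the image of $Y'$ under the complete linear system $|\mathcal H|$. Then $\dim Y=n$ and $N\ge n+e-1$, so
$$
e\ge\deg Y\ge N-n+1\ge e .
$$
Thus $Y$ has minimal degree $e$. The base point free subsystem $V$ defines the required projection $\pi$. ∎

Lemma 1.2.1 and this Proposition reduce Theorem 0.3.1 (a) to Theorem 0.3.2. We now prove the latter.

**2.2. The list of cases.** Assume given a factorization (0.4). Then $\varphi$ is finite and surjective, $\varphi^*\mathcal O(1)=K$, and $V$ is a base point free space of linear forms on $Y$.

By the theorem of Del Pezzo and Bertini (see [EH]), a variety of minimal degree is normal. It is a quadric, a cone over the Veronese surface, or a rational normal scroll. Here the Veronese surface itself counts as a cone with empty vertex.

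Quadrics of rank three and four are scrolls. We can therefore arrange the possibilities as follows.

(i) A cone over a rational normal curve, or over the Veronese surface.

(ii) A cone with nonempty vertex over a smooth scroll of dimension $m\ge2$.

(iii) A smooth scroll of dimension $n$.

(iv) A quadric of rank at least five.

**2.3. Cones.** In case (i), $Y$ is a cone over the image of $\mathbf P^{m-1}$ under $|\mathcal O(a)|$, where $(m,a)$ is $(2,e)$ or $(3,2)$. The vertex, if nonempty, has codimension $m\ge2$, and so does its preimage in $X$.

Outside this preimage, $X$ maps to $\mathbf P^{m-1}$. The pullback of $\mathcal O(1)$ and its sections extend to the smooth variety $X$. We obtain a line bundle $M$ with $M^a\cong K$, and an $m$-dimensional space $U\subset H^0(X,M)$.

The space $S^aU$ has codimension $n-m+1$ among the linear forms on $Y$. Since $\dim V=n+1$, it follows that
$$
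V\cap S^aU\ne0\quad\text{in }H^0(X,K). \tag{2.2}
$$

The map $H^2(A,\mathbf Z)\to H^2(X,\mathbf Z)$ is injective with torsion free cokernel. Hence $c_1(M)$ is the restriction of an integral class equal to $c_1(L)/a$, which has type $(1,1)$. As $\operatorname{Pic}^0A=\operatorname{Pic}^0X$, the bundle $M$ extends to a line bundle $M_0$ on $A$ with $M_0^a\cong L$.

The bundle $L\otimes M_0^{-1}\cong M_0^{a-1}$ is ample, so $H^1(A,M_0\otimes L^{-1})=0$. Therefore all sections of $M$ extend to $A$, and all elements of $S^aU$ extend to sections of $L$. Now (2.2) contradicts Lemma 1.2.2.

In case (ii), take two distinct rulings of $Y$. They are divisors meeting exactly in the vertex, which has codimension $m+1\ge3$. Since $\varphi$ is finite and $Y$ is normal, their preimages have pure codimension one, by the going-down theorem. These preimages meet in a nonempty set of codimension at least three. This is impossible on a smooth variety.

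**2.4. Smooth scrolls.** We use Bott's vanishing theorem in its holomorphic form ([Bo], [BaBo]). If $\mathcal L\subset T_X$ is an integrable holomorphic subbundle of corank $p$, then every polynomial in the Chern classes of $T_X/\mathcal L$ vanishes in $H^{2j}(X,\mathbf C)$ for $j>p$.

A line subbundle is always integrable. For such a subbundle, we get
$$
c_1(T_X/\mathcal L)^n=0. \tag{2.3}
$$

In case (iii), $Y$ is a projective bundle over $\mathbf P^1$. The direct image of $\mathcal O_Y(1)$ is a vector bundle $E$ of rank $n$ and degree $e$. Since $V$ has no base points, it restricts to the complete linear system on each ruling. This gives an exact sequence
$$
0\to\mathcal O_{\mathbf P^1}(-e)\to V\otimes\mathcal O_{\mathbf P^1}\to E\to0 .
$$

Let $\rho:X\to\mathbf P^1$ be the composite map, and $F$ the class of its fiber. The map $V\otimes\mathcal O_X\to K$ in (0.2) factors through $\rho^*E$. Hence $\mathcal L=\rho^*\mathcal O(-e)$ is a line subbundle of $T_X$, and
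$$
c_1(T_X/\mathcal L)=-K+eF.
$$
We have $F^2=0$, $K^{n-1}F=\deg\varphi$ and $K^n=e\deg\varphi$. Therefore
$$
(K-eF)^n=(1-n)\,e\deg\varphi\ne0,
$$
contradicting (2.3).

## §3. Quadrics

In case (iv), $\pi$ is the projection of a quadric from an external point. After completing the square, the equation of $Y$ becomes $t^2=q$, where $q\in S^2V$ has rank at least four. Put $\omega=ds\in H^0(X,V^*\otimes K)$. The following statement will finish the proof of both theorems.

**3.1. Proposition.** *Let $q$ be a quadratic form of rank $r\ge4$ on $V^*$. There is no section $t\in H^0(X,K)$ such that $q(\omega)=t^2$.*

We assume that $t$ exists, and reach a contradiction in 3.5.

**3.2. Notation.** The form $q$ defines a linear map $V^*\to V$, $\alpha\mapsto\alpha^\sharp$. Its image $V_0$ has dimension $r$. It carries the nondegenerate symmetric form
$$
\langle\alpha^\sharp,\beta^\sharp\rangle=q(\alpha,\beta)=\alpha(\beta^\sharp).
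$$
Orthogonal complements will be taken inside $V_0$. Choose linear coordinates $z=(z_1,\dots,z_g)$ on $V$ such that $V_0$ is given by $z_{r+1}=\dots=z_g=0$. We regard tangent spaces of subvarieties of $A$ as subspaces of $V$.

Put $w=\omega^\sharp\in H^0(X,V_0\otimes K)$. Locally we lift $X$ to $V$, so that $\omega$, $w$ and $t$ become functions. At each point $x\in X$,
$$
\langle w,w\rangle=t^2,\qquad V_0\cap T_xX=w^\perp .
$$

Let $B$ be the second fundamental form of $X$, that is, the Hessian of $s$ restricted to $T_X$. By (0.1), it is a section of $S^2\Omega_X^1\otimes K$. Its kernel at $x$ is the kernel of $d\gamma$. For $\zeta\in T_xX$ and $\eta\in w^\perp$, we have
$$
B(\zeta,\eta)=\langle\partial_\zeta w,\eta\rangle. \tag{3.1}
$$

Let $D$ be the divisor $t=0$, with its reduced structure. It is the preimage of the quadric $q=0$, and has pure dimension $g-2$. At $x\in D$ the vector $w$ lies in $w^\perp\subset T_xX$. Differentiating $\langle w,w\rangle=t^2$ and using (3.1), we get
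$$
B(\zeta,w)=0\qquad\text{for all }x\in D,\ \zeta\in T_xX. \tag{3.2}
$$

The locus $w=0$ is the preimage of $\mathbf P(\operatorname{Ker}q)$. It has dimension $g-r-1$, and is empty if $r=g$. Let $D^0\subset D$ be the set of smooth points at which $w\ne0$ and $\gamma|_D$ is an immersion. It is open and dense, because $\gamma$ is finite.

At $x\in D^0$, equation (3.2) gives $d\gamma(w)=0$. Hence $w\notin T_xD$, and
$$
T_xX=T_xD\oplus\mathbf Cw .
$$
Since $w\ne0$, the form $\omega$ does not vanish on $V_0$, so $T_xX+V_0=V$. It follows that $T_xD+V_0=V$.

Thus the closed forms $dz_{r+1},\dots,dz_g$ are independent on $D^0$. Their common kernel
$$
\mathcal F=T_{D^0}\cap V_0
$$
is a foliation of rank $r-2\ge2$. Moreover, $w\notin\mathcal F$ at every point.

**3.3. The divisor $D$ is umbilical.** Here we use the projective lines lying on the quadric $q=0$.

**3.3.1. Lemma.** *At every $x\in D^0$, the restriction of $B$ to $w^\perp$ is a multiple of $\langle\ ,\ \rangle$.*

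**Proof.** By (3.2), both forms descend to $w^\perp/\mathbf Cw$. This space has dimension $r-2\ge2$, and $\langle\ ,\ \rangle$ is nondegenerate on it. It is therefore enough to prove that $B(v,v)=0$ for every isotropic $v\in w^\perp$ outside $\mathbf Cw$.

Choose $\alpha\in V^*$ with $\alpha^\sharp=v$. The plane $\Pi$ spanned by $\omega(x)$ and $\alpha$ is isotropic for $q$. It maps isomorphically onto the plane $\Pi^\sharp$ spanned by $w(x)$ and $v$.

Let $C$ be an irreducible component of $\gamma^{-1}(\mathbf P(\Pi))$ through $x$, with its reduced structure. It is a complete curve, since $\gamma$ is finite and $\mathbf P(\Pi)$ is cut out by $n-1$ linear equations.

Along $C$, the covector $\omega$ lies in $\Pi$. Hence $C\subset D$, the constant plane $\Pi^\sharp$ is tangent to $X$ along $C$, and $w$ is a nowhere vanishing section of $\Pi^\sharp\otimes K|_C$. We obtain an exact sequence
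$$
0\to K^{-1}|_C\xrightarrow{\ w\ }\Pi^\sharp\otimes\mathcal O_C\to K|_C\to0 .
$$
By (3.2), the restriction of $B$ to $\Pi^\sharp\otimes\mathcal O_C$ descends to the quotient $K|_C$. It is therefore a section of
$$
(K^{-2}\otimes K)|_C=K^{-1}|_C .
$$
This bundle has negative degree, so the section vanishes. In particular, $B(v,v)=0$ at $x$. ∎

Thus $B=c\,\langle\ ,\ \rangle$ on $w^\perp$, where $c$ is a regular algebraic section of $K$ over $D^0$.

Let $\zeta\in\mathcal F$. Then $\zeta\in w^\perp$, and (3.1) shows that $\partial_\zeta w-c\,\zeta$ is orthogonal to $w^\perp$. In other words,
$$
\partial_\zeta w\equiv c\,\zeta\pmod{\mathbf Cw}\qquad\text{for }\zeta\in\mathcal F. \tag{3.3}
$$

**3.4. Nonvanishing of the curvature.** For nondegenerate $q$, the next lemma follows at once from the finiteness of $\gamma$. In general we use the positivity of $L$.

**3.4.1. Lemma.** *The section $c$ is not identically zero on $D^0$.*

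**Proof.** Let $Q_0\subset\mathbf P(V_0)$ be the quadric of isotropic vectors. It is irreducible of dimension $r-2$. For $[w_0]\in Q_0$, let $\Sigma\subset X$ be the subscheme defined by
$$
\partial_\eta s=0\quad\text{for all }\eta\in w_0^\perp .
$$
As a set, it is the locus where $w\in\mathbf Cw_0$, so it lies in $D$. It is cut out by $r-1$ independent elements of $V\subset H^0(X,K)$. Since $\gamma$ is finite, $\Sigma$ has pure dimension $g-r$, and its cycle class on $A$ is $c_1(L)^r$.

Put $\sigma=dz_{r+1}\wedge\dots\wedge dz_g$, with $\sigma=1$ if $r=g$. The class $c_1(L)$ is represented by a constant positive form. Hence
$$
\int_{[\Sigma]}\sigma\wedge\bar\sigma=\int_Ac_1(L)^r\wedge\sigma\wedge\bar\sigma\ne0. \tag{3.4}
$$

Choose $[w_0]$ general. The set $D\setminus D^0$ has dimension at most $g-3$. Outside the locus $w=0$, the general fiber of the map $[w]:D\setminus D^0\dashrightarrow Q_0$ has dimension at most
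$$
(g-3)-(r-2)=g-r-1.
$$
The locus $w=0$ also has dimension at most $g-r-1$. Therefore every component of $\Sigma$ meets $D^0$.

Suppose that $c=0$. By (3.3), the map $[w]$ is then constant on the leaves of $\mathcal F$. So the leaf through any point of $\Sigma\cap D^0$ lies in $\Sigma$.

It follows that at a general point of each component of $\Sigma_{\rm red}$, the tangent space contains a nonzero vector of $V_0$. Contraction with this vector kills $\sigma$, which has top degree on the component. Thus $\sigma$ vanishes on every component, contradicting (3.4). ∎

**3.5. End of the proof.** Let $Z$ be an irreducible component of $D$ on which $c$ is not identically zero. Both $w$ and $c$ take values in $K$. Their ratio is therefore a well defined rational map
$$
y=w/c:\ Z\dashrightarrow V_0 .
$$
We work on the open subset of $Z\cap D^0$ where $c\ne0$.

By (3.3), on each leaf of $\mathcal F$ we have
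$$
dy-dz=\beta\,y
$$
for some holomorphic 1-form $\beta$. Taking the exterior derivative along the leaf gives $\beta\wedge dy=(d\beta)\,y$. Since $dy\equiv dz$ modulo $y$, this implies
$$
\beta(\zeta_1)\zeta_2-\beta(\zeta_2)\zeta_1\in\mathbf Cy\qquad\text{for all }\zeta_1,\zeta_2\in\mathcal F .
$$
The left hand side lies in $\mathcal F$, whereas $y\notin\mathcal F$. So it is zero. As $\mathcal F$ has rank at least two, we conclude that $\beta=0$, that is,
$$
dy=dz\quad\text{along }\mathcal F. \tag{3.5}
$$

The forms $dz_j$ with $j>r$ are a basis of the annihilator of $\mathcal F$. Hence there are rational functions $a_{ij}$ on $Z$ such that
$$
dy_i=dz_i+\sum_{j>r}a_{ij}\,dz_j,\qquad 1\le i\le r. \tag{3.6}
$$
Differentiating gives $\sum_jda_{ij}\wedge dz_j=0$. Contracting with $\zeta\in\mathcal F$, we get $\partial_\zeta a_{ij}=0$. Thus all $a_{ij}$ are constant on the leaves.

Take a general point of $Z$ and the germ of the leaf through it. This germ lies in an irreducible component of a common level set of the $a_{ij}$. Let $Z'$ be the closure of that component in $A$. If $r=g$, there are no $a_{ij}$, and $Z'=Z$.

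On $Z'$, the coefficients in (3.6) are constants. Therefore each $dy_i$ extends to a holomorphic 1-form on a projective desingularization of $Z'$. A rational function with holomorphic differential has no poles, and so is constant. Hence $y$ is constant on $Z'$.

But $Z'$ contains a germ of a leaf, and on this germ $dy=dz\ne0$ by (3.5). This contradiction proves Proposition 3.1. ∎

All four cases of 2.2 are now excluded. This proves Theorem 0.3.2, and with it Theorem 0.3.1 (a).
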